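\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathfrak X}
\newcommand{\s}{\sigma}
\newcommand{\lsch}{{[\![}}
\newcommand{\rsch}{{]\!]}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Higher Derived Brackets on Singular Varieties\\ and Poisson Desingularization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every multivector field on a complex algebraic variety,
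with arbitrary singularities, lifts to a relative minimal model. The
higher derived brackets that it generates therefore lift as well. It
follows that every quasi-projective Poisson variety, of any dimension,
receives a projective birational Poisson map from a variety with
terminal singularities, and that the same holds for homotopy Poisson
structures. Here ``terminal'' cannot be replaced by ``smooth'' or by
``orbifold''. We also prove an embedded version for Poisson
hypersurfaces, and we deduce that a projective Poisson variety of
dimension $n$ and generic rank $2m$ has Kodaira dimension at most
$n-2m$, however singular it is.
\end{abstract}

\section{Introduction}

Voronov~\cite{V1,V2} showed how to obtain an $L_\infty$-algebra from a
Lie superalgebra that splits into two subalgebras, one of them Abelian.
In one of his main geometric examples the Lie superalgebra consists of
multivector fields with the Schouten bracket, and the Abelian subalgebra
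consists of functions. An even field $\psi$ with
$\lsch\psi,\psi\rsch=0$ then generates a sequence of higher Poisson
brackets. For a bivector field this is an ordinary Poisson bracket.

The example is formulated for manifolds, but many spaces that carry such
brackets are singular. Quotients, closures of symplectic leaves and
degeneracy loci are of this kind; see~\cite{Pol,DPPT}. Hironaka's theorem
does not help directly, because $\psi$ usually acquires poles on a
resolution. The problem is to find how far the singularities can be
improved while the brackets stay regular.

The earlier results that we know are the following. Vector fields lift
to the normalization~\cite{Sei} and to a suitable resolution
(see~\cite{GKK}). Kaledin~\cite{Kal} proved that Poisson structures lift
to the normalization, and Polishchuk~\cite{Pol} gave a criterion for
lifting to a blow-up with smooth centre. A Poisson structure on a normal
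surface lifts to the minimal resolution. The symplectic singularities of
Beauville~\cite{Bea} have terminal Poisson models (see~\cite{Nam}), but
these singularities are canonical from the start. Lapointe, Matviichuk,
Pym and Zupan~\cite{LMPZ} treated Poisson subvarieties of smooth Poisson
threefolds by weighted blow-ups, and reduced their singularities to a
short list of normal forms. In this paper we treat all dimensions, with
no assumption on the singularities or on the rank.

In Section~\ref{seclift} we prove the basic statement,
Theorem~\ref{thmlift}. If $Y\to X$ is a projective birational morphism,
$Y$ has log terminal singularities and $K_Y$ is nef over $X$, then all
multivector fields on $X$ lift to $Y$. There is also a logarithmic
version. Examples in Section~\ref{secex} show what the hypotheses do.

In Section~\ref{secres} we combine this with the minimal model program.
The result, Theorem~\ref{thmres}, is a Poisson desingularization up to
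terminal singularities, together with an embedded version for
hypersurfaces. A smooth model does not exist in general: every
$\QQ$-factorial Gorenstein terminal threefold singularity carries a
Poisson structure that permits no further modification. We then draw
consequences for the birational classification of Poisson varieties. In
Section~\ref{secgen} we add odd variables, as in~\cite{V2}.

The proof of Theorem~\ref{thmlift} uses the Bogomolov--Sommese vanishing
theorem on an exceptional divisor. This method comes from the extension
theory of differential forms~\cite{GKK,GKKP,Graf}. For forms, extension
can fail once the singularities are worse than log canonical. For a
multivector field there is extra information: fixing all but one of the
arguments of its bracket gives a derivation of the ring of functions. We
show that this handles exactly the case which the vanishing theorem
leaves open.

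\textit{Terminology and notation.} Varieties are irreducible, reduced and
defined over $\CC$. A \textit{model} of $X$ is a projective birational
morphism $c\colon Y\to X$ with $Y$ normal. A prime divisor on $Y$ is
\textit{exceptional} if its image has codimension at least two. We write
snc for ``simple normal crossings''. The standard facts of birational
geometry that we use are stated in the Appendix as (A1)--(A8).

\section{Lifting of Higher Derived Brackets}\label{seclift}

Let $X$ be a variety of dimension $n$. A \textit{$p$-vector field} on $X$
is an $\OO_X$-linear map $\s\colon\Lambda^p\Omega^1_X\to\OO_X$, that is,
an antisymmetric multiderivation of $\OO_X$. The fields of all degrees
form a sheaf $\XX_X$, closed under the Schouten bracket. It is the sum of
the Abelian subalgebra $\OO_X$ and the subalgebra of fields of positive
degree. Let $P$ be the projector on $\OO_X$. The higher derived brackets
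of $\psi=\sum\psi_p$ are
\begin{equation}\label{eqbr}
\{f_1,\dots,f_k\}_\psi
=P\lsch\dots\lsch\psi,f_1\rsch,\dots,f_k\rsch
=\pm\,\psi_k(df_1,\dots,df_k).
\end{equation}
We call $\psi$ a \textit{homotopy Poisson structure} if it is even,
$P\psi=0$ and $\lsch\psi,\psi\rsch=0$. By~\cite{V1,V2} the
brackets~\eqref{eqbr} then make $\OO_X$ a sheaf of $L_\infty$-algebras.
Poisson structures are the case $\psi=\psi_2$.

\begin{definition}
A field $\s$ on $X$ \textit{lifts} to a model $Y$ if the rational field
that it induces on $Y$ is regular.
\end{definition}

Since $Y$ is normal, it suffices to check regularity at the generic point
of each prime divisor. Lifts are unique and preserve the Schouten
bracket, because both statements can be checked on a dense open set.

\begin{definition}
Let $F$ be a prime divisor on a normal variety, and let
$x,z_1,\dots,z_{n-1}$ be coordinates at a general point of $F=\{x=0\}$.
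A rational multivector field is \textit{logarithmic along $F$} if it is a
combination, with regular coefficients, of exterior products of
$x\partial_x$ and the $\partial_{z_i}$.
\end{definition}

A Poisson structure is logarithmic along $F$ exactly when $F$ is a
Poisson subvariety.

The following lemma, due to Kaledin~\cite{Kal} for Poisson structures,
allows us to assume that $X$ is normal.

\begin{lemma}\label{lemnorm}
Every multivector field lifts to the normalization.
\end{lemma}

\begin{proof}
Let $X$ be affine and let $F=\{x=0\}$ be a prime divisor on its
normalization. The image of $F$ has dimension $n-1$, so there are
$t_1,\dots,t_{n-1}\in\OO(X)$ that are algebraically independent on $F$.
Then $dx,dt_1,\dots,dt_{n-1}$ is a basis of $1$-forms at the generic
point of $F$. In this basis each coefficient of $\s$ is either a function
$\s(dt_J)\in\OO(X)$ or has the form $\pm\xi(x)$, where
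$\xi=\s(dt_J,\,\cdot\,)$ is a derivation of $\OO(X)$. By Seidenberg's
theorem~\cite{Sei}, such a derivation preserves the integral closure.
Hence $\xi(x)$ is regular at the generic point of $F$.
\end{proof}

\begin{theorem}\label{thmlift}
Let $c\colon Y\to X$ be a model of a normal variety, and let $\s$ be a
multivector field on $X$.

\textup{(a)} Suppose that $(Y,\Delta)$ is a log canonical pair, that
$K_Y+\Delta$ is $c$-nef, and that $\s$ is logarithmic along the
components of $c_*\Delta$. Then $\s$ is logarithmic along all components
of $\Delta$. If $K_Y+\Delta$ is $c$-ample, then $\s$ is also logarithmic
along every exceptional divisor.

\textup{(b)} Suppose that $Y$ is klt and $K_Y$ is $c$-nef. Then $\s$
lifts to $Y$.
\end{theorem}

Two features of the statement should be noted. Nothing beyond normality
is assumed about $X$; in particular, $K_X$ need not be $\QQ$-Cartier.
Also, no Jacobi identity is assumed for $\s$, so one model serves for the
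whole Schouten algebra.

We prepare the proof with three lemmas. The first two use the following
notation. Let $f\colon W\to X$ be a smooth model, $E$ a reduced snc
divisor on $W$, and $\s\ne0$ a $p$-vector field on $X$. For a prime
divisor $F\subset W$, let $\nu(F)$ be the order along $F$ of $\s$, viewed
as a rational section of the bundle $\Lambda^pT_W(-\log E)$. Put
\begin{equation}\label{eqZR}
Z=\sum_F\nu(F)\,F,\qquad R=K_W+E+Z .
\end{equation}
Then $\s$ defines a map
\begin{equation}\label{eqs}
\OO_W(Z)\to\Lambda^pT_W(-\log E)
\end{equation}
that is nonzero at the generic point of every prime divisor. If $F$ is
exceptional, a \textit{general fibre} $G$ of $F$ means an irreducible
component of a general fibre of $F\to f(F)$. It is projective, of
positive dimension.

\begin{lemma}\label{lemkey}
Let $X$ be affine, and let $F$ be an exceptional component of $E$ with
$\nu(F)<0$. Then the restriction of $R$ to a general fibre $G$ of $F$ is
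not big.
\end{lemma}

\begin{proof}
Put $\nu=\nu(F)$, $B=f(F)$, $b=\dim B$ and $d=\dim G$. Choose
$t_1,\dots,t_b\in\OO(X)$ that are algebraically independent on $B$. Apply
generic smoothness to $F$ and to all strata of $(E-F)|_F$. We find that
$G$ is smooth, that $\Gamma=(E-F)|_G$ is snc, and that there are exact
sequences of vector bundles on $G$
\begin{gather}
0\to\TT\to T_W(-\log E)|_G\xrightarrow{\ (dt_1,\dots,dt_b)\ }\OO_G^{\,b}\to0,
\label{eqseq1}\\
0\to\OO_G\to\TT\to T_G(-\log\Gamma)\to0 .\label{eqseq2}
\end{gather}
The subbundle $\OO_G\subset\TT$ is generated by $x\partial_x$, where $x$
is a local equation of $F$. Taking determinants gives
\begin{equation}\label{eqadj}
(K_W+E)|_G\sim K_G+\Gamma .
\end{equation}

For $J\subset\{1,\dots,b\}$ with $|J|\le p$, consider the contraction
$\s_J=\s(dt_J,\dots)$. It is a multivector field on $X$. Its logarithmic
order along $F$ is at least $\nu$, with equality for $J=\varnothing$.
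Choose a maximal $J$ for which equality holds, and put $j=p-|J|$. We have
$j\ge1$, since otherwise $\s_J$ would be a regular function on $X$ with a
pole along $F$.

Contracting~\eqref{eqs} with $dt_J$ and restricting to $G$ gives a
nonzero map $s$ from $\OO_G(Z)$ to $\Lambda^jT_W(-\log E)|_G$. Its
contraction with each $dt_i$ vanishes. For $i\in J$ this follows from
antisymmetry, and for $i\notin J$ from the maximality of $J$. Hence
\[
s\colon\OO_G(Z)\to\Lambda^j\TT .
\]

We claim that the following case does not occur:
\begin{equation}\label{eqbad}
j=1\quad\text{and}\quad s\text{ takes values in }\OO_G\subset\TT .
\end{equation}
Suppose that it does. Then $\xi=\s_J$ is a derivation of $\OO(X)$, and at
the generic point of $F$
\[
\xi=x^{\nu}\,(u\,x\partial_x+x\eta),
\]
where $u$ is a unit and $\eta$ is a logarithmic vector field. For a
nonzero rational function $h$ with $\ord_Fh=e$ this gives
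\begin{equation}\label{eqeuler}
\frac{\xi h}{h}=x^{\nu}\bigl(e\,u+O(x)\bigr).
\end{equation}
Since $\dim F>\dim B$, there is a function
$\varphi\in\CC(F)\setminus\CC(B)$. As $f$ is birational, we can write
\[
\varphi=(h_1/h_2)|_F,\qquad h_1,h_2\in\OO(X),\qquad
\ord_Fh_1=\ord_Fh_2=e\ge0 .
\]
Choose such an expression with $e$ as small as possible. If $e=0$, then
$h_1|_F$ and $h_2|_F$ are nonzero elements of $\CC(B)$, contrary to the
choice of $\varphi$. If $e>0$, then by~\eqref{eqeuler} the functions
$\xi h_1,\xi h_2\in\OO(X)$ both have order $e+\nu<e$, and
$(\xi h_1/\xi h_2)|_F=\varphi$. This contradicts the choice of $e$ and
proves the claim.

From~\eqref{eqseq2} we get the exact sequence
\[
0\to\Lambda^{j-1}T_G(-\log\Gamma)\to\Lambda^j\TT\to
\Lambda^jT_G(-\log\Gamma)\to0 .
\]
Since $j\ge1$ and~\eqref{eqbad} is excluded, $s$ yields a nonzero map
$\OO_G(Z)\to\Lambda^iT_G(-\log\Gamma)$ for some $i$ with $1\le i\le d$.
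Tensor it with $\OO_G(K_G+\Gamma)$ and use~\eqref{eqadj}. We obtain a
nonzero map
\[
\OO_G(R)\to\Omega^{d-i}_G(\log\Gamma).
\]
By (A1), the Iitaka dimension of $R|_G$ is at most $d-i<d$.
\end{proof}

The next lemma is a known form of the negativity lemma
(see~\cite{Graf}). We include its proof.

\begin{lemma}\label{lemneg}
Let $X$ be affine, and let $N\neq0$ be an effective $\QQ$-divisor on $W$
with exceptional components. Then $N$ has a component $F$ such that $-N$
is big on a general fibre of $F$.
\end{lemma}

\begin{proof}
Let $H$ be an $f$-ample divisor. The coherent sheaf $f_*\OO_W(-H)$ is
nonzero and $X$ is affine, so $-H$ is linearly equivalent to an effective
divisor $C$. After adding the divisor of a nonzero function from $\OO(X)$
that vanishes on the image of $N$, we may assume that $C$ contains all
components of $N$. Let $\lambda>0$ be the largest number with
$C-\lambda N\ge0$. Some component $F$ of $N$ does not occur in
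$C-\lambda N$. On a general fibre of $F$, the class
$-\lambda N\sim_\QQ H+(C-\lambda N)$ is the sum of an ample class and an
effective one.
\end{proof}

The last lemma deals with crepant divisors. It is a direct application
of~\cite{GKKP}; a similar argument is used for foliations in~\cite{Dru}.

\begin{lemma}\label{lemcrep}
Let $Y'$ be klt, and let $r\colon Y\to Y'$ be a model with
$K_Y=r^*K_{Y'}$. Then every $p$-vector field $\s$ on $Y'$ lifts to $Y$.
\end{lemma}

\begin{proof}
Let $F\subset Y$ be a prime divisor. Shrink $Y'$ around the generic point
of $r(F)$ and take the cover $U\to Y'$ of (A4), with its volume form
$\omega$. The cover is \'etale in codimension one, so $\s$ pulls back to
a field on $U$. Thus $\alpha=\iota_\s\omega$ is a regular $(n-p)$-form on
the smooth locus of $U$.

Let $F'$ be a divisor over $F$ on the normalization of $Y$ in $\CC(U)$,
with ramification index $e$. By (A2), $\alpha$ is regular at the generic
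point of $F'$. At general points of $F$ and $F'$ choose local analytic
coordinates $(x,z)$ and $(y,z)$ with $x=y^e$. Since $K_Y=r^*K_{Y'}$, we
have $\omega=u\,dx\wedge dz_1\wedge\dots\wedge dz_{n-1}$ for a unit $u$.
Write
\[
\s=\sum a_I\,\partial_x\wedge\partial_{z_I}+\sum b_J\,\partial_{z_J}.
\]
Then
\[
\alpha=u\Bigl(\sum\pm a_I\,dz_{I^c}
+\sum\pm b_J\,e\,y^{e-1}\,dy\wedge dz_{J^c}\Bigr).
\]
Therefore $e\ord_Fa_I\ge0$ and $e\ord_Fb_J\ge1-e$. The orders are
integers, so all $a_I$ and $b_J$ are regular along $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlift}]
We may assume that $X$ is affine and that $\s\ne0$ is homogeneous.

(a) Choose a projective resolution $g\colon W\to Y$ and put $f=c\circ g$.
Let $E$ be the reduced divisor formed by the $f$-exceptional prime
divisors and the strict transforms of the components of $\Delta$. We
choose $g$ so that $E$ is snc. Put $M=g^*(K_Y+\Delta)$. This divisor is
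$f$-nef, and
\[
K_W+E=M+A,\qquad A=\sum_{F\subset E}a(F)\,F ,
\]
where $a(F)\ge0$ is the log discrepancy of $F$ with respect to
$(Y,\Delta)$. With the notation~\eqref{eqZR} we claim that
\begin{equation}\label{eqineq}
R-M=A+Z\ \ge\ 0 .
\end{equation}

Write $A+Z=N_+-N_-$, where $N_+$ and $N_-$ are effective and have no
common component. If $F$ is not $f$-exceptional, then $\nu(F)\ge0$ by the
hypotheses on $\s$. Hence every component $F$ of $N_-$ is exceptional and
satisfies $\nu(F)<-a(F)\le0$. Suppose that $N_-\ne0$. By
Lemma~\ref{lemneg}, $N_-$ has a component $F$ such that $-N_-$ is big on
a general fibre $G$ of $F$. Then
\[
R|_G=M|_G+N_+|_G-N_-|_G
\]
is the sum of a nef class, an effective class and a big class. So it is
big, which contradicts Lemma~\ref{lemkey}. This proves~\eqref{eqineq}.

If $F$ is the strict transform of a component of $\Delta$, then $a(F)<1$.
By~\eqref{eqineq} the integer $\nu(F)$ is greater than $-1$, so
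$\nu(F)\ge0$. Thus $\s$ is logarithmic along this component.

Now let $K_Y+\Delta$ be $c$-ample, and let $F$ be the strict transform of
a $c$-exceptional divisor that does not occur in $\Delta$. Then $a(F)=1$.
Suppose that $\nu(F)<0$. By~\eqref{eqineq}, $\nu(F)=-1$, so $F$ does not
occur in the effective divisor $A+Z$. A general fibre $G$ of $F$ is
mapped by $g$ birationally onto a subvariety of a fibre of $c$. Hence
$M|_G$ is big, and so is $R|_G=M|_G+(A+Z)|_G$. This again contradicts
Lemma~\ref{lemkey}.

(b) By (A3), $c$ factors as $Y\to Y'\to X$, where $Y'$ is klt, $K_{Y'}$
is ample over $X$, and $K_Y$ is the pull-back of $K_{Y'}$. By part (a)
with $\Delta=0$, the field $\s$ lifts to $Y'$. By Lemma~\ref{lemcrep} it
lifts from $Y'$ to $Y$.
\end{proof}

Conversely, a field on $Y$ is regular on the normal variety $X$, because
$c$ is an isomorphism over the complement of a subset of codimension at
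least two. We obtain the following.

\begin{corollary}\label{corschouten}
In the situation of Theorem~\textup{\ref{thmlift}(b)},
$c_*\XX_Y=\XX_X$ as sheaves of Schouten algebras. Every homotopy Poisson
structure on $X$ lifts uniquely to $Y$, and the pull-back of functions
preserves all the brackets~\eqref{eqbr}.
\end{corollary}

\section{Examples}\label{secex}

\begin{example}
Let $Y$ be the blow-up of $\CC^2$ at the origin. In the chart
$(x,v=y/x)$ the bivector $\partial_x\wedge\partial_y$ becomes
$x^{-1}\partial_x\wedge\partial_v$. Here $K_Y$ is negative on the
exceptional curve, so nefness cannot be dropped. On the minimal
resolution of a normal surface the canonical class is relatively nef, and
Theorem~\ref{thmlift} recovers the known result for Poisson surfaces.
\end{example}

\begin{example}
Let $S$ be a smooth projective variety of positive dimension, $H$ an
ample divisor on it, and $X=\Spec\bigoplus_{m\ge0}H^0(S,mH)$ the cone.
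The total space $Y$ of $\OO_S(-H)$ is a smooth model, and $K_Y$ restricts
to $K_S+H$ on the zero section. If $K_S+H$ is nef, every homotopy Poisson
structure on $X$ therefore has a smooth resolution. For $S=\mathbb P^3$
and $H=\OO(2)$ the condition fails. Then $X=\CC^4/\{\pm1\}$, and the
symplectic bivector $\pi$ does not lift to $Y$, because $\pi\wedge\pi$
has a simple pole.
\end{example}

\begin{example}\label{exsym}
Symmetric multiderivations, which correspond to the Hamiltonians
considered in~\cite{V2}, behave differently. The tensor
$\s=\partial_x\otimes\partial_x$ descends to $X=\CC^2/\{\pm1\}$. The
minimal resolution is crepant and has a chart $u=x^2$, $v=y/x$. In this
chart $\s(dv,dv)=v^2/u$. So antisymmetry is essential in
Theorem~\ref{thmlift}.
\end{example}

\section{Relation with Resolution of Singularities}\label{secres}

The minimal model program produces models that satisfy the hypotheses of
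Theorem~\ref{thmlift}. They are constructed without reference to the
brackets.

\begin{theorem}\label{thmres}
Let $X$ be a quasi-projective variety.

\textup{(a)} There is a model $c\colon Y\to X$, which is an isomorphism
over the smooth locus, such that $Y$ has $\QQ$-factorial terminal
singularities and every multivector field on $X$ lifts to $Y$. In
particular, every Poisson or homotopy Poisson structure lifts to $Y$, and
$c$ preserves the brackets. The singular locus of $Y$ has codimension at
least three.

\textup{(b)} Let $X$ be smooth and let $B\subset X$ be a reduced
hypersurface. There is a model $c\colon Y\to X$, which is an isomorphism
over $X\setminus B$, with the following properties. The variety $Y$ is
$\QQ$-factorial, the pair $(Y,\Delta)$ with
$\Delta=c^{-1}(B)_{\mathrm{red}}$ is dlt, and every multivector field
logarithmic along $B$ lifts to a field logarithmic along $\Delta$. In
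particular, if $B$ is a Poisson hypersurface of a Poisson manifold, then
$c$ is a Poisson map and the components of $\Delta$ are normal Poisson
subvarieties.
\end{theorem}

\begin{proof}
(a) By Lemma~\ref{lemnorm} we may replace $X$ by its normalization. Take
the terminal model of (A5) and apply Theorem~\ref{thmlift}(b). Over the
smooth locus of $X$, the divisor $K_Y-c^*K_X$ is $c$-nef, and it is a
combination of all exceptional divisors with positive coefficients. By
(A6) there are no such divisors, and $c$ is an isomorphism there.

(b) Take the dlt model of (A5), where $\Delta$ is the sum of the strict
transform of $B$ and all exceptional divisors. The same argument, applied
to $K_Y+\Delta-c^*K_X$, shows that $c$ is an isomorphism over
$X\setminus B$. Hence $\Delta=c^{-1}(B)_{\mathrm{red}}$. Now apply
Theorem~\ref{thmlift}(a).
\end{proof}

Terminal singularities cannot be avoided, already in dimension three.

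\begin{proposition}\label{propsharp}
Let $0\in X$ be a $\QQ$-factorial Gorenstein terminal threefold
singularity. After shrinking $X$, there is a Poisson structure on $X$
that lifts to no model other than $X$ itself.
\end{proposition}

\begin{proof}
By (A7) there is a function $t$ vanishing at $0$ such that the surface
$\{t=0\}$ has a Du Val singularity at $0$. Shrink $X$ so that
$X\setminus\{0\}$ is smooth, $dt$ does not vanish on it, and $K_X$ is
generated by a form $\omega$. Define
\[
\{f_1,f_2\}=\frac{df_1\wedge df_2\wedge dt}{\omega}.
\]
In local coordinates $(z_1,z_2,t)$ on $X\setminus\{0\}$ this bivector is
a multiple of $\partial_{z_1}\wedge\partial_{z_2}$, so it is Poisson. It
extends to $X$ by normality.

Let $F$ be an exceptional divisor on a model, and put $k=\ord_F\omega$.
Since $X$ is terminal, $k\ge1$. The bracket is regular along $F$ only if
the $1$-form $dt$ vanishes along $F$ to order at least $k$. If $t|_F$ is
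not constant, this order is $0$. If $t|_F=\lambda$ is constant, the order
is $m-1$, where $m=\ord_F(t-\lambda)$. The surface $\{t=\lambda\}$ is
smooth or Du Val, so (A7) gives $k>m-1$. In both cases the bracket has a
pole along $F$. Hence a model to which it lifts has no exceptional
divisors, and by (A6) it equals $X$.
\end{proof}

\begin{remark}
The proposition applies to the factorial hypersurface $xy=z^2+t^3$ in
$\CC^4$. Its link is simply connected, so it is not a quotient
singularity. Thus orbifold models do not suffice either.
\end{remark}

We turn to projective varieties. The Kodaira dimension $\kappa(X)$ means
that of a resolution. For smooth $X$ the next statement is immediate from
(A1); the point is that no singularity allows one to escape it.

\begin{corollary}\label{corkod}
If a projective variety $X$ of dimension $n$ carries a nonzero $p$-vector
field, then $\kappa(X)\le n-p$. In particular, a Poisson structure of
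generic rank $2m$ forces $\kappa(X)\le n-2m$, and a variety of general
type carries no nonzero homotopy Poisson structure.
\end{corollary}

\begin{proof}
Normalize $X$, let $Y$ be the terminal model, and take $W$ and $E$ as in
the proof of Theorem~\ref{thmlift}(a), with $\Delta=0$.
Inequality~\eqref{eqineq} can be checked over an affine cover of $X$, so
$R\ge g^*K_Y$. Since $Y$ is terminal,
$\kappa(X)=\kappa(K_Y)\le\kappa(R)$. Tensoring~\eqref{eqs} with
$\OO_W(K_W+E)$ gives a nonzero map
$\OO_W(R)\to\Omega_W^{n-p}(\log E)$. By (A1), $\kappa(R)\le n-p$. For a
Poisson structure $\pi$, apply this to $\pi^m$.
\end{proof}

Kontsevich's approach to quantizing algebraic varieties~\cite{Kon} uses
Poisson compactifications. By Corollary~\ref{corkod}, a Poisson variety
with $\kappa>n-2m$ has no projective Poisson compactification, even a
singular one.

\begin{corollary}\label{cormmp}
Let $X$ be a projective variety with a homotopy Poisson structure $\psi$.

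\textup{(a)} If $X$ is uniruled, then it is birational to a terminal Mori
fibre space on which $\psi$ is regular.

\textup{(b)} If $X$ is birational to a terminal projective variety $X_0$
with $K_{X_0}$ nef, then $\psi$ is regular on $X_0$.
\end{corollary}

\begin{proof}
Lift $\psi$ to the terminal model $Y$. Suppose that $Y\dashrightarrow Y_0$
is a birational map to a normal variety whose inverse contracts no
divisor. Then $\psi$ is regular on $Y_0$ in codimension one, and hence
everywhere. By (A8), such a map exists in both cases.
\end{proof}

In case (b), therefore, the Poisson structures on all projective
varieties birational to $X_0$, whatever their singularities, lie in the
single finite-dimensional space of bivector fields on $X_0$.

\section{Generalizations and Discussion}\label{secgen}

In~\cite{V2} the brackets live on supermanifolds, where homological
vector fields and homotopy Poisson structures with a nonzero differential
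appear. Our result carries over. By a \textit{supervariety} over $X$ we
mean a superscheme obtained by gluing charts $U\times\CC^{0|s}$, with
$U\subset X$ open, by isomorphisms that induce the identity on the
reduced spaces.

\begin{proposition}
Let $c\colon Y\to X$ be as in Theorem~\textup{\ref{thmlift}(b)}, and let
$\mathcal X$ be a supervariety over $X$. There are a supervariety
$\mathcal Y$ over $Y$ and a birational morphism
$\mathcal Y\to\mathcal X$ covering $c$ such that every multivector field
on $\mathcal X$ lifts to $\mathcal Y$.
\end{proposition}

\begin{proof}
Let $\theta_1,\dots,\theta_s$ be the odd coordinates. A transition map is
the composite of an $\OO_U$-linear change of the $\theta_i$ and the
exponential of an even derivation that raises the degree in $\theta$ by
at least two. The coefficients of this derivation are functions and
vector fields on $U$, and they lift to $c^{-1}(U)$. So the transition
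maps lift to the charts $c^{-1}(U)\times\CC^{0|s}$. The lifts satisfy the
cocycle condition, since they do so on a dense open set. This defines
$\mathcal Y$. In a chart, a multivector field on $\mathcal X$ is a
polynomial in the $\theta_i$ and $\partial/\partial\theta_i$ whose
coefficients are multivector fields on $U$. These lift by
Theorem~\ref{thmlift}.
\end{proof}

We leave three questions open. Theorem~\ref{thmres}(b) concerns
hypersurfaces only; for subvarieties of higher codimension, part (a)
improves the subvariety but does not modify the ambient space along with
it. It would also be useful to classify the Poisson singularities that
permit no further modification. By Theorem~\ref{thmres} they are
terminal, and Proposition~\ref{propsharp} gives many examples. Finally,
we do not know whether deformation quantizations lift to the terminal
model. The higher terms of a star product involve symmetric tensors, so
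Example~\ref{exsym} suggests that one should ask this only up to
equivalence.

\appendix

\section{Appendix. Standard facts from birational geometry}

We follow the conventions of~\cite{KM}. A \textit{pair} $(Y,\Delta)$
consists of a normal variety and an effective $\QQ$-divisor such that
$K_Y+\Delta$ is $\QQ$-Cartier. For a prime divisor $F$ on a model
$g\colon W\to Y$, the \textit{log discrepancy} $a(F)$ is one plus the
coefficient of $F$ in $K_W-g^*(K_Y+\Delta)$. The pair is \textit{log
canonical} if $a(F)\ge0$ for all $F$. With $\Delta=0$, the variety $Y$ is
\textit{klt} if $a(F)>0$ for all $F$, and \textit{terminal} if $a(F)>1$
for all exceptional $F$. A log canonical pair is \textit{dlt} if it is
snc at the generic point of the image of every $F$ with $a(F)=0$.
Terminal varieties are smooth in codimension two, and in a dlt pair the
components of $\Delta$ with coefficient one are
normal~\cite[5.18, 5.52]{KM}.

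\medskip
\textbf{(A1)} (Bogomolov, Sommese; see~\cite[6.9]{EV}.) Let $G$ be smooth
and projective, and let $\Gamma$ be an snc divisor on it. A line bundle
with a nonzero map to $\Omega^q_G(\log\Gamma)$ has Iitaka dimension at
most $q$.

\textbf{(A2)} (\cite[Theorem 1.4]{GKKP}.) A regular differential form on
the smooth locus of a klt variety extends to a regular form on every
resolution. Hence it is regular at the generic point of every prime
divisor on every model.

\textbf{(A3)} (Relative basepoint-free theorem~\cite[3.24]{KM}.) If
$Y\to X$ is a model, $Y$ is klt and $K_Y$ is nef over $X$, then $K_Y$ is
semiample over $X$. Thus the morphism factors through a model $Y'\to X$
such that $K_{Y'}$ is ample over $X$ and pulls back to $K_Y$. In
particular, $Y'$ is klt.

\textbf{(A4)} (Index one cover~\cite[5.19--5.21]{KM}.) A klt variety $Y'$
locally has a finite cover $U\to Y'$, \'etale in codimension one, such
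that $U$ is klt and $K_U$ is generated by a form $\omega$. A power
$\omega^{\otimes m}$ is the pull-back of a generator of $\OO(mK_{Y'})$.

\textbf{(A5)} (\cite{BCHM,OX}; see~\cite[\S1.4]{Kol}.) A normal
quasi-projective variety $X$ has a $\QQ$-factorial terminal model $Y$
with $K_Y$ nef over $X$. If $B$ is a reduced divisor and $K_X+B$ is
$\QQ$-Cartier, there is also a $\QQ$-factorial model $Y$ such that
$(Y,\Delta)$ is dlt and $K_Y+\Delta$ is nef over $X$. Here $\Delta$ is
the sum of the strict transform of $B$ and all exceptional divisors.

\textbf{(A6)} (\cite[3.39, 2.63]{KM}.) On a model, a relatively nef
$\QQ$-Cartier divisor with exceptional components has no positive
coefficient. A model of a $\QQ$-factorial variety that has no exceptional
divisors is an isomorphism.

\textbf{(A7)} (Reid's theorem and inversion of
adjunction~\cite[5.38, 5.50]{KM}.) A Gorenstein terminal threefold
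singularity is isolated and has a Du Val hypersurface section. If $X$ is
such a threefold, with volume form $\omega$, and the Cartier divisor
$\{h=0\}$ has at worst Du Val singularities, then
$\ord_F\omega-\ord_Fh>-1$ for every exceptional divisor $F$ over $X$.

\textbf{(A8)} Let $Y$ be projective, $\QQ$-factorial and terminal. If $Y$
is uniruled, there is a birational map from $Y$ to a terminal Mori fibre
space whose inverse contracts no divisor~\cite[1.3.3]{BCHM}. If $X_0$ is
projective and terminal with $K_{X_0}$ nef, then the inverse of any
birational map $Y\dashrightarrow X_0$ contracts no divisor. Indeed, the
negativity lemma~\cite[3.39]{KM} on a common resolution shows that log
discrepancies with respect to $Y$ do not exceed those with respect to
$X_0$. So a divisor on $X_0$ has log discrepancy at most one with respect
to $Y$, and it cannot be exceptional over $Y$.

\end{document}
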